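\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newcommand{\Br}{{\rm Br}}
\newcommand{\SBr}{{\rm SBr}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\kend}{\mathcal{E}nd}
\newcommand{\ka}{\mathcal{A}}
\newcommand{\kc}{\mathcal{C}}
\newcommand{\ko}{\mathcal{O}}
\newcommand{\kq}{\mathcal{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
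\renewcommand{\cong}{\simeq}

\begin{document}

\title[Twisted Picard varieties and a Brauer group of pairs]{Twisted Picard varieties and\\ a Brauer group of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of the theorem of Huybrechts and Mattei that the twisted Jacobians of a linear system $|h|$ on a K3 surface $S$ are parametrised by a finite cyclic extension $\Sha(S,h)$ of $\Br(S)$. It needs neither the special Brauer group nor moduli spaces of stable sheaves. As a complement, we determine exactly when the parametrisation is effective.
\end{abstract}

\maketitle

\section{Introduction}
By the work of Artin, Tate, and Grothendieck \cite{BrauerIII}, the Brauer group of an elliptic K3 surface with a section classifies the twists of the fibration. Huybrechts and Mattei \cite{HM1} found an analogue for any generically smooth, complete linear system $|h|$ on a K3 surface $S$. Let $\kc\to U\coloneqq|h|_{\rm sm}$ be the family of smooth members and let $J\coloneqq\Pic^0(\kc/U)$. An Azumaya algebra $\ka$ of rank $n^2$ on $S$ and a number $d\in\QQ$ define a \emph{twisted Picard variety} $\Pic^d_\ka\to U$. Its fibre over a curve $C$ consists of the $\ka|_C$-modules that are vector bundles of rank $n$ and slope $d$. A non-empty $\Pic^0_\ka$ is called a \emph{twisted relative Jacobian}.

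\subsection{} The purpose of this note is a simpler proof of their main result \cite[Thm.\ 1.1]{HM1}. We state it together with its extension to all degrees \cite[Prop.\ 4.8]{HM1}. The integer $m>0$ is defined by $m\ZZ=(\NS(S).h)$.

\begin{thm}[Huybrechts--Mattei]\label{thm:main}
There are a natural extension of abelian groups
\begin{equation}\label{eqn:ext}
0\longrightarrow\ZZ/m\ZZ\longrightarrow\Sha(S,h)\longrightarrow\Br(S)\longrightarrow0
\end{equation}
and a natural homomorphism $\tau\colon\Sha(S,h)\to H^1(U,J)$ to the group of $J$-torsors whose image consists exactly of the twisted relative Jacobians. Every non-empty $\Pic^d_\ka$ lies in this image.
\end{thm}

\subsection{} The difficulty is that a Brauer class does not determine the degree of a twisted line bundle. In \cite{HM1}, this is overcome by lifting the class to Grothendieck's special Brauer group $\SBr(S)$, for which twisted Chern characters and moduli spaces of stable sheaves are set up. The isomorphism $\SBr(S)\cong H^2(S,\QQ/\ZZ)$ is then used to find the subgroup of classes for which degree zero occurs, and $\Sha(S,h)$ is a quotient of that subgroup.

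We make the degree part of the data instead. That is, we repeat the definition of the Brauer group with pairs $(\ka,d)$ in place of algebras $\ka$. The map to $\Br(S)$ forgets $d$. Its kernel is $\ZZ/m\ZZ$, because $\kend(F)$ determines a vector bundle $F$ up to a line bundle, and hence its slope up to $m\ZZ$. The varieties $\Pic^d_\ka$ are obtained as finite \'etale covers of ordinary Picard varieties, so no stability condition enters. The whole proof consists of Lemma \ref{lem:torsor} and Section \ref{sec:pairs}, and it rests on Morita equivalence and the Kummer sequence. We check afterwards that the resulting group is the one of \cite{HM1}.

Several ingredients are borrowed. Twisted Picard varieties of curves go back to Lieblich, see \cite[\S 3.2.2]{Lieb}. Their compatibility with tensor products and the device of shifting the degree by a vector bundle on $S$ are taken from \cite[\S 4]{HM1}. Finite maps to untwisted Picard varieties are used in \cite{HM3}. No result of these papers is needed for the proof.

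\subsection{} Theorem \ref{thm:main} makes no claim about the kernel of $\tau$. Injectivity was proved for elliptic pencils and expected in general in \cite[\S 4.4]{HM1}. For ample and primitive $h$ it was established in \cite[\S 4]{HM2}, by means of hyperk\"ahler compactifications and their Hodge structures. An elementary argument settles all cases.

\begin{thm}\label{thm:kernel}
Assume that the curves in $|h|$ have genus $g\geq1$. Then $\tau$ is injective, unless $h=2b$ with $(b.b)=2$ and $m=4$. In that case, its kernel is the subgroup of order two of $\ZZ/4\ZZ\subset\Sha(S,h)$. Restricting the torsors to the generic point of $U$ does not change the kernel.
\end{thm}

For $g=0$, the base $U$ is a point and $\tau=0$. The exception comes from an example of Woolf \cite[\S 3]{Woolf}, who used pencils and Tsen's theorem to determine the sections of the untwisted Picard scheme when the non-integral curves have codimension at least two. Theorem \ref{thm:kernel} is proved in Section \ref{sec:eff} and plays no role in the proof of Theorem \ref{thm:main}. We do not revisit the application to Lagrangian fibrations in \cite[Thm.\ 1.2]{HM1}.

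\bigskip\noindent
{\bf Conventions:} The K3 surface $S$ is complex projective. The smooth members of $|h|$ are assumed connected, but see Remark \ref{rem:general}. Cohomology and torsors refer to the \'etale topology, and vector bundles have positive rank. The slope of a vector bundle is $\mu(E)=\deg(E)/\rk(E)$ on a curve and $\mu(F)=({\rm c}_1(F).h)/\rk(F)$ on $S$. It is additive in tensor products. For a $U$-scheme $T$ we write $\kc_T=\kc\times_UT$, and we suppress pull-backs from $S$ to $\kc_T$. We abbreviate $\Pic^i(\kc/U)$ to $\Pic^i$.

\section{Twisted Picard varieties}
In this section we construct the varieties $\Pic^d_\ka$ and show that they are torsors.

\subsection{Splittings} Let $\ka$ be an Azumaya algebra of rank $n^2$ on a scheme $X$. A \emph{splitting} of $\ka$ is an $\ka$-module $E$ that is locally free of rank $n$ over $\ko_X$. Equivalently, it is a vector bundle $E$ with an isomorphism of algebras $\ka\cong\kend(E)$. We use two textbook facts, cf.\ \cite[Ch.\ IV]{Milne} or \cite[Ch.\ 3]{CTS}.
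\begin{enumerate}
\item[(A)] (Morita equivalence) If $E$ is a splitting, then $L\mapsto E\otimes L$ is a bijection from $\Pic(X)$ to the set of isomorphism classes of splittings. Its inverse is $\mathcal{H}om_\ka(E,-)$.
\item[(B)] The class of $\ka$ in $\Br(X)\subset H^2(X,\GG_m)$ is killed by $n$. It vanishes if and only if $\ka$ has a splitting.
\end{enumerate}

\begin{definition}
Let $\ka$ be an Azumaya algebra of rank $n^2$ on $S$. For $d\in\QQ$, let $\Pic^d_\ka$ be the \'etale sheaf on $U$-schemes associated with
$$T\longmapsto\{\,\text{splittings of $\ka$ on $\kc_T$ of slope $d$ on all fibres}\,\}/_\cong.$$
The group scheme $J$ acts on it by tensor product. We write $\Delta(\ka)\subset\QQ$ for the set of all $d$ with $\Pic^d_\ka\neq\emptyset$, i.e.\ for the set of slopes of splittings on geometric fibres of $\kc\to U$.
\end{definition}

This is the moduli problem that defines $\Pic^d_\alpha(\kc/|h|_{\rm sm})$ in \cite[\S 3.2]{HM1}, where $\alpha\in\SBr(S)$ is the class of $\ka$.

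\subsection{The torsor property} The following lemma contains all the geometry needed for Theorem \ref{thm:main}. Its proof begins with the standard argument that Brauer classes on a smooth family of curves vanish locally over the base.

\begin{lem}\label{lem:torsor}
The set $\Delta(\ka)$ is a coset of $\ZZ$ in $\QQ$. For $d\in\Delta(\ka)$, the sheaf $\Pic^d_\ka$ is a $J$-torsor, represented by a scheme that is finite and \'etale over $\Pic^{nd}$.
\end{lem}

\begin{proof}
Let $R$ be the strict henselisation of $U$ at a closed point $t$. By proper base change, $H^2(\kc_R,\mu_n)\cong H^2(\kc_t,\mu_n)$. This group is generated by classes of points of $\kc_t$, and these points extend to sections of $\kc_R$ by Hensel's lemma. So the first map in the Kummer sequence
$$\Pic(\kc_R)\longrightarrow H^2(\kc_R,\mu_n)\longrightarrow H^2(\kc_R,\GG_m)[n]\longrightarrow0$$
is surjective, and $\ka$ splits on $\kc_R$ by (B). Hence, $t$ has a connected \'etale neighbourhood $T\to U$ such that $\kc_T\to T$ has a section and $\ka$ has a splitting $E$ on $\kc_T$.

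The slope $\mu(E)$ is the same on all fibres. By (A), on each geometric fibre over the image of $T$, the slopes of the splittings form the set $\mu(E)+\ZZ$. As $t$ varies, these open images cover $U$, and any two of them meet since $U$ is irreducible. Thus, $\Delta(\ka)=\mu(E)+\ZZ$.

Given $d\in\Delta(\ka)$, twist $E$ by a multiple of the section to achieve $\mu(E)=d$. By (A), the map $L\mapsto E\otimes L$ is an equivariant isomorphism $J\cong\Pic^d_\ka$ over $T$. So $\Pic^d_\ka$ is a torsor. Under this isomorphism, $\det\colon\Pic^d_\ka\to\Pic^{nd}$ becomes the finite \'etale map $L\mapsto\det(E)\otimes L^n$. Finite \'etale morphisms descend, which proves the last assertion.
\end{proof}

\section{The Tate--\v{S}afarevi\v{c} group}

\subsection{The Brauer group of pairs}\label{sec:pairs}
A \emph{pair} $(\ka,d)$ consists of an Azumaya algebra $\ka$ on $S$, taken up to isomorphism, and a number $d\in\Delta(\ka)$. The tensor product of splittings defines a morphism
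\begin{equation}\label{eqn:tensor}
\Pic^d_\ka\times_U\Pic^{d'}_{\ka'}\longrightarrow\Pic^{d+d'}_{\ka\otimes\ka'}.
\end{equation}
Therefore, pairs form a commutative monoid under $(\ka,d)\cdot(\ka',d')\coloneqq(\ka\otimes\ka',d+d')$, with unit $(\ko_S,0)$. A vector bundle $F$ on $S$ is a splitting of $\kend(F)$ and so defines a pair
$$e(F)\coloneqq(\kend(F),\mu(F)).$$
These pairs form a submonoid, for $e(F)\cdot e(F')=e(F\otimes F')$.

\begin{definition}\label{def:Sha}
Two pairs $x$ and $y$ are \emph{equivalent} if $x\cdot e(F)=y\cdot e(F')$ for some vector bundles $F$ and $F'$ on $S$. We define $\Sha(S,h)$ as the monoid of equivalence classes $[\ka,d]$.
\end{definition}

\noindent{\it Proof of Theorem \ref{thm:main}.}
(i) \emph{The monoid is a group.} If $E$ splits $\ka$ on a curve, then $E^\ast$ splits $\ka^{\rm op}$ and $\mu(\ka)=\mu(E\otimes E^\ast)=0$. So with $(\ka,d)$ also $(\ka^{\rm op},-d)$ is a pair. Their product is $(\kend(\ka),0)=e(\ka)$, which is equivalent to the unit.\smallskip

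(ii) \emph{The exact sequence.} The homomorphism $\Sha(S,h)\to\Br(S)$, $[\ka,d]\mapsto[\ka]$, is surjective, since $\Delta(\ka)$ is never empty. By (B), an element of the kernel is of the form $[\kend(F),d]$. Here, $d-\mu(F)\in\ZZ$ by Lemma \ref{lem:torsor}, and splitting off the factor $e(F)$ gives
\begin{equation}\label{eqn:shift}
[\kend(F),d]=[\ko_S,d-\mu(F)].
\end{equation}
Thus, the kernel is the image of the homomorphism $\ZZ\to\Sha(S,h)$, $i\mapsto[\ko_S,i]$.

By definition, $[\ko_S,i]$ is trivial if and only if $i=\mu(F')-\mu(F)$ for two vector bundles with $\kend(F')\cong\kend(F)$ as algebras. By (A), the latter condition means that $F'\cong F\otimes L$ for a line bundle $L$ on $S$, and then $\mu(F')-\mu(F)=(L.h)$. So $[\ko_S,i]$ is trivial if and only if $i\in m\ZZ$. This proves (\ref{eqn:ext}).\smallskip

(iii) \emph{The homomorphism $\tau$.} The morphism (\ref{eqn:tensor}) is $J$-equivariant in each variable. It therefore induces a morphism of torsors
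$$\bigl(\Pic^d_\ka\times_U\Pic^{d'}_{\ka'}\bigr)/J\longrightarrow\Pic^{d+d'}_{\ka\otimes\ka'}$$
from the contracted product, and any morphism of torsors is an isomorphism. The torsor of the pair $e(F)$ is trivial, as $F$ defines a section of it. Hence, $\tau[\ka,d]\coloneqq[\Pic^d_\ka]$ is a well-defined homomorphism. Its image is the set of all non-empty $\Pic^d_\ka$.\smallskip

(iv) \emph{Degree zero suffices.} Choose a line bundle $L$ on $S$ with $(L.h)=m$. The bundle $L^a\oplus\ko_S^{\oplus(r-1)}$ has slope $am/r$, so every rational number is a slope. Multiplying a pair $(\ka,d)$ by $e(F)$ with $\mu(F)=-d$ gives $[\ka,d]=[\ka\otimes\kend(F),0]$. Thus, the image of $\tau$ is the set of twisted relative Jacobians.\smallskip

The definitions of $\Sha(S,h)$, of (\ref{eqn:ext}), and of $\tau$ involve no choices, so they are natural in $(S,h)$.\qed

\begin{remark}\label{rem:general}
The proof applies verbatim to every smooth complex projective surface. It also allows disconnected curves, if degree is read as total degree throughout.
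\end{remark}

\subsection{Comparison with the special Brauer group}
We now check that Definition \ref{def:Sha} gives the group of Huybrechts and Mattei. Their construction \cite[\S 2.2, \S 4.1, \S 4.3]{HM1} runs as follows. The group $\SBr(S)$ consists of Azumaya algebras modulo factors $\kend(F)$ with $\det(F)\cong\ko_S$. It is identified with $H^2(S,\QQ/\ZZ)$, compatibly with restriction to curves and such that $\kend(F)$ has class ${\rm c}_1(F)/\rk(F)$. The subgroup $\SBr(S,h)$ is the annihilator of $h$. On the kernel $A(S,h)$ of $\SBr(S,h)\to\Br(S)$, intersection with $h$ defines
$$\zeta_h\colon A(S,h)\longrightarrow\ZZ/m\ZZ,\quad[\kend(F)]\longmapsto\mu(F).$$
Their group is $\SBr(S,h)/\ker(\zeta_h)$, and the torsor attached to the class of $\ka$ is $\Pic^0_\ka$.

\begin{prop}
The rule $\ka\mapsto[\ka,0]$ defines an isomorphism
$$\SBr(S,h)/\ker(\zeta_h)\cong\Sha(S,h)$$
that commutes with the maps to $\Br(S)$ and to $H^1(U,J)$.
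\end{prop}

\begin{proof}
If $E$ splits $\ka$ on a smooth curve in $|h|$, then the class of $\ka$ pairs with $h$ to $\mu(E)\in\QQ/\ZZ$. So this class lies in $\SBr(S,h)$ if and only if $0\in\Delta(\ka)$. Since bundles with trivial determinant have slope zero, the rule defines a homomorphism $\SBr(S,h)\to\Sha(S,h)$. It is surjective by (iv) and visibly commutes with both maps. In particular, its kernel is contained in $A(S,h)$. On this subgroup, the homomorphism equals $-\zeta_h$ by (\ref{eqn:shift}).
\end{proof}

\section{Effectivity}\label{sec:eff}
It remains to prove Theorem \ref{thm:kernel}. We assume $g\geq1$ and use the following facts about linear systems on K3 surfaces, see \cite{SD} or \cite[Ch.\ 2]{HuyK3}. The system $|h|$ is base point free of dimension $g=(h.h)/2+1$. A big and nef class $b$ satisfies $\dim|b|=(b.b)/2+1$, and $|b|$ is base point free unless $(b.f)=1$ for the class $f$ of an elliptic curve.

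In particular, the complete family $\bar\kc\to|h|\cong\PP^g$ is a projective bundle over $S$. So $\bar\kc$ is smooth, and its Picard group is generated by pull-backs from $S$ and from $|h|$. We denote the function field of $|h|$ by $K$ and the generic curve by $\kc_K$.

\subsection{Brauer classes split by the generic curve}
We recall the properties of residues that will be used, cf.\ \cite[\S 1.4 \& \S 3.7]{CTS}. A prime divisor $D$ on a smooth complex variety $X$ defines a homomorphism $\partial_D\colon\Br(\CC(X))\to H^1(\CC(D),\QQ/\ZZ)$. Under an extension of discrete valuation rings, the residue is restricted to the larger residue field and multiplied by the ramification index. A class whose residues all vanish lies in $\Br(X)$, and $\Br(\PP^g)=0$.

\begin{lem}\label{lem:residue}
Let $\beta\in\Br(K)$ become trivial on $\kc_K$. Then $2\beta=0$. Moreover, $\beta=0$ unless $h=2b$ with $(b.b)=2$.
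\end{lem}

\begin{proof}
For $g=1$, Tsen's theorem gives $\Br(K)=0$. So assume $g\geq2$. Let $D\subset|h|$ be a prime divisor with function field $\kappa$, and decompose the divisor $\bar\kc_\kappa\subset S_\kappa$ as $\sum e_jZ_j$ with distinct integral curves $Z_j$. Let $\kappa_j$ be the algebraic closure of $\kappa$ in $\kappa(Z_j)$ and put $f_j\coloneqq[\kappa_j:\kappa]$.

The pull-back of $\beta$ is zero and so has no residue along $Z_j$. Hence, $e_j\partial_D(\beta)$ vanishes over $\kappa(Z_j)$. As $\kappa_j$ is algebraically closed in this field, it vanishes already over $\kappa_j$. Corestriction gives $e_jf_j\partial_D(\beta)=0$. Thus, $\partial_D(\beta)$ is killed by
$$k\coloneqq\gcd\nolimits_j(e_jf_j).$$

Over $\bar\kappa$, the curve $Z_j$ breaks up into $f_j$ conjugate components. They are linearly equivalent, because the Galois group acts trivially on $\Pic(S_{\bar\kappa})=\Pic(S)$. So $e_jZ_j$ becomes a sum of $e_jf_j$ linearly equivalent curves, which we divide into $k$ groups of equal size. Doing this for all $j$ expresses $\bar\kc_{\bar\kappa}$ as a sum of $k$ effective divisors of one class $b$. Then $h=kb$, so $b$ is big and nef, and $D$ lies in the image of the addition map $|b|^k\to|h|$. Comparing dimensions gives
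$$k^2(b.b)/2=g-1=\dim(D)\leq k\bigl((b.b)/2+1\bigr),$$
that is, $(k-1)(b.b)\leq2$. As $(b.b)$ is positive and even, either $k=1$ or $k=(b.b)=2$.

Therefore, $2\beta$ has no residues on $\PP^g$, and neither has $\beta$ unless $h=2b$ with $(b.b)=2$.
\end{proof}

\subsection{The kernel} We first remove the Brauer class by restricting to a pencil and then apply the lemma.\medskip

\noindent{\it Proof of Theorem \ref{thm:kernel}.}
In steps (i)--(iii), let $[\ka,d]$ be a class such that $\Pic^d_\ka$ has a $K$-rational point, and hence a section over a dense open set $V\subset U$.\smallskip

(i) Choose a line in $|h|$ that meets $V$ and let $K'$ be its function field. The section gives a $K'$-point of $\Pic^d_\ka$. The automorphisms of a splitting are scalars, so the splittings representing this point form a $\GG_m$-gerbe over $K'$. By Tsen's theorem the gerbe is trivial, so $\ka$ splits on $\kc_{K'}$. The pencil contains two distinct irreducible curves and thus has no fixed component. Therefore, the function field of $\kc_{K'}$ is $\CC(S)$. Since $\Br(S)\to\Br(\CC(S))$ is injective \cite[Cor.\ IV.2.6]{Milne}, the Brauer class of $\ka$ is trivial. Hence, $[\ka,d]=[\ko_S,i]$ for some $i\in\ZZ$, and there is a point $\sigma\in\Pic^i(K)$.\smallskip

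(ii) Let $\beta\in\Br(K)$ be the image of $\sigma$ in the exact sequence
$$\Pic(\kc_K)\longrightarrow\Pic(\kc/U)(K)\longrightarrow\Br(K)\longrightarrow\Br(\kc_K)$$
given by the Hochschild--Serre spectral sequence. If $\beta=0$, then $\sigma$ comes from a line bundle on $\kc_K$. This extends to the smooth variety $\bar\kc$, and the description of $\Pic(\bar\kc)$ shows that $m\mid i$. By Lemma \ref{lem:residue}, the theorem follows unless $h=2b$ with $(b.b)=2$.\smallskip

(iii) Assume now $h=2b$ with $(b.b)=2$. Then $g=5$, and $m$ is even and divides $(b.h)=4$. We claim that $i$ is even. Adding a multiple of $h$ to $\sigma$ changes neither $\beta$ nor $i$ modulo $m$, so we may assume $i>8$. Then the fibre of ${\rm Sym}^i(\kc_K)\to\Pic^i_K$ over $\sigma$ is a Brauer--Severi variety of dimension $i-5$. It has a point over an extension of $K$ of degree dividing $i-4$. Over that extension, $\sigma$ is represented by a divisor and $\beta$ vanishes. So $(i-4)\beta=0$. If $i$ were odd, then $2\beta=0$ would force $\beta=0$, and (ii) would give the contradiction $m\mid i$.

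Thus, the kernel is contained in $2\ZZ/m\ZZ$, both over $K$ and over $U$. This group is trivial for $m=2$.\smallskip

(iv) Finally, let $h=2b$ with $(b.b)=2$ and $m=4$. Following \cite[\S 3]{Woolf}, we show that $\Pic^2$ has a section over $U$. No algebraic class $f$ satisfies $(b.f)=1$, so $|b|$ defines a surjective morphism $\varphi\colon S\to\PP^2$. Since $\dim|h|=5$, every member of $|h|$ is the pull-back of a unique conic, and this conic is smooth if the member is integral. Hence, $\varphi$ induces a morphism $\kc\to\kq$ to a smooth family of conics over $U$. It has degree two on the fibres, for $(b.h)=4$. Pulling back line bundles gives the required section $U\cong\Pic^1(\kq/U)\to\Pic^2$. So $\tau[\ko_S,2]=0$, whereas $[\ko_S,2]$ has order two by (\ref{eqn:ext}).\qed

\end{document}
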